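\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Lu's conjecture for non-flat minimal surfaces]
{Lu's conjecture for non-flat minimal surfaces in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

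\begin{document}

\begin{abstract}
Let $M^2\to\Sph^N$ be a closed minimal surface on which Lu's curvature
quantity $S+\lambda_2$ is constant. We prove, for every $N$, that
$\chi(M)\geq0$ and that either $M$ is flat or
$S+\lambda_2=3-6/(\ell(\ell+1))$ for a positive integer $\ell$. Hence Lu's
second-gap conjecture holds for all non-flat surfaces in all codimensions, and
the optimal next value after $2$ is $5/2$. We also determine the induced
metric: it has constant curvature, or $\ell\geq3$ and it belongs to an explicit
family given by elliptic functions. For each $\ell\geq3$, metrics of this
family are realized by complete minimal surfaces with constant $S+\lambda_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed minimal submanifold of the unit sphere $\Sph^{n+m}$,
with shape operators $A^\alpha$ in an orthonormal normal frame. All manifolds
are assumed connected. We write $\lambda_1\geq\lambda_2\geq\cdots$ for the
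eigenvalues of Lu's fundamental matrix $(\ip{A^\alpha}{A^\beta})$ and $S$ for
its trace, the squared norm of the second fundamental form. Lu \cite{Lu}
showed that the inequality $S+\lambda_2\leq n$ leaves only the totally geodesic
spheres, the Clifford hypersurfaces and the Veronese surface. He then asked for
an analogue of the theorem of Peng and Terng \cite{PT} on hypersurfaces.

\begin{conjecture}[Lu's second-gap conjecture \cite{Lu}]
There is $\varepsilon(n,m)>0$ such that no closed minimal submanifold
$M^n\to\Sph^{n+m}$ has $S+\lambda_2$ equal to a constant in
$(n,n+\varepsilon(n,m)]$.
\end{conjecture}

For surfaces the models are Calabi's spheres \cite{Ca}. The one in
$\Sph^{2\ell}$ has curvature $2/(\ell(\ell+1))$, and on it $S+\lambda_2$ equals
\[
        c_\ell:=3-\frac{6}{\ell(\ell+1)},\qquad
        c_1=0,\quad c_2=2,\quad c_3=\frac52,\quad\ldots
\]
Ding--Ge--Li--Yang \cite{DGLY} proved that these are the only minimal
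$2$-spheres with constant $S+\lambda_2$. In higher genus they obtained gaps
under hypotheses on the normal curvature. Without any such hypothesis,
Ge--Li--Zhang settled codimension two.

\begin{theorem}[\cite{GLZ}]\label{thm:GLZ}
A closed minimal surface in $\Sph^4$ with constant $S+\lambda_2$ is totally
geodesic, a Clifford torus or the Veronese surface.
\end{theorem}

In every codimension $m\geq3$, Li--Zhao \cite{LZ} found flat minimal tori
whose values of $S+\lambda_2$ are dense in $(2,3)$. Ding--Li--Yang--Zhang
\cite{DLYZ} treated $n\geq3$, so the conjecture is now known to hold exactly
when $m\leq n$. These results do not say which surfaces have constant
$S+\lambda_2$ when $m\geq3$. In particular, Li and Zhao left open whether the
gap can also fail in genus at least two; see the end of \cite[Section~1]{LZ}.

Our main result covers all genera and all codimensions. Only the metric, and
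not the immersion, is required to descend to a closed surface.

\begin{theorem}\label{thm:main}
Let $(M^2,g)$ be a closed surface and let $F:\widetilde M\to\Sph^N$ be an
isometric minimal immersion of its universal cover with
\[
        S+\lambda_2\equiv c .
\]
Then $\chi(M)\geq0$, and exactly one of the following holds:
\begin{enumerate}
\item[(i)] $c=c_\ell$ for some $\ell\geq1$, and $F$ is Calabi's sphere in a
totally geodesic $\Sph^{2\ell}$;
\item[(ii)] $M$ is flat and $2\leq c\leq3$;
\item[(iii)] $c=c_\ell$ for an integer $\ell$ with $3\leq\ell\leq N/2$,
$\chi(M)=0$, and in suitable coordinates on $\widetilde M=\R^2$,
\begin{equation}\label{eq:lame-metric}
        g=\frac{\ell(\ell+1)}2\dn^2(x,k)\,(dx^2+dy^2),\qquad 0<k<1,
\end{equation}
and $F(x,y)=e^{y\Omega}F(x,0)$ for some $\Omega\in\mathfrak{so}(N+1)$.
\end{enumerate}
\end{theorem}

Here $\dn$ is the Jacobi elliptic function of modulus $k$. The metric
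\eqref{eq:lame-metric} descends to tori, so the next theorem shows that (iii)
cannot be removed. It also shows that constancy of $S+\lambda_2$ does not force
constant curvature on a complete surface.

\begin{theorem}\label{thm:examples}
For every $\ell\geq3$ and all sufficiently small $k>0$, the metric
\eqref{eq:lame-metric} has an isometric minimal immersion
$\R^2\to\Sph^{4\ell+1}$ with $S+\lambda_2\equiv c_\ell$.
\end{theorem}

\begin{corollary}\label{cor:main}
Consider closed minimal surfaces $M^2\to\Sph^N$ with $S+\lambda_2\equiv c$.
\begin{enumerate}
\item[(1)] As $N$ varies, the values of $c$ on non-flat surfaces are exactly
$c_1,c_2,\ldots$. In particular, if $M$ is not flat and $c>2$, then
$c\geq5/2$, and this bound is attained.
\item[(2)] One always has $c\leq3$ and $\chi(M)\geq0$.
\item[(3)] If $N\leq5$, then $M$ is totally geodesic, the Veronese surface, or
flat.
\end{enumerate}
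\end{corollary}

Part (2) answers the question of Li and Zhao: there are no examples at all of
genus at least two. A flat minimal surface in $\Sph^4$ is a piece of a Clifford
torus \cite{Br}, so part (3) contains Theorem~\ref{thm:GLZ}.

\begin{remark}
We do not know whether an immersion of type \textup{(iii)} can itself be doubly
periodic. Thus the statement that every closed minimal surface with constant
$S+\lambda_2$ has constant curvature remains open, but only for tori and Klein
bottles with the metric \eqref{eq:lame-metric} and $N\geq6$.
Corollary~\ref{cor:main} does not depend on this question.
\end{remark}

The proof continues the metric meromorphically to a complex surface, shows
that it has a pole, and reads off $\ell$ from the order of $F$ at the pole.
Several tools are borrowed. The continuation uses Uhlenbeck's extended
solutions \cite{Uh} and Birkhoff factorization, in the manner of
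Dorfmeister--Pedit--Wu \cite{DPW}. The Laurent expansion is the Painlev\'e test
of \cite{WTC}. The principle that meromorphic eigenfunctions force straight
poles and a reflection symmetry comes from the theory of integrable
Schr\"odinger operators \cite{BV,CFV}. The case $c=3$ uses an independence
argument for iterated integrals in the spirit of Chen \cite{Ch}. Minimal tori
were built from Lam\'e functions with $\ell=1$ by Penskoi \cite{Pe}.

Section~2 fixes notation and constructs the continuation. Section~3 contains
the local analysis at a pole, and Section~4 shows that poles exist.
Theorem~\ref{thm:main} is proved in Section~5 and Theorem~\ref{thm:examples} in
Section~6.

\section{Preliminaries}

We may assume $M$ oriented. Put $X=\widetilde M$ and let $\Gamma$ be the deck
group. Extend $\ip{\cdot}{\cdot}$ complex bilinearly to $\C^{N+1}$. In a
complex coordinate write $g=2\rho|dz|^2$. The map $F$ is real analytic, and
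\begin{equation}\label{eq:F}
        \ip FF=1,\qquad \ip{F_z}{F_z}=0,\qquad F_{z\bar z}=-\rho F,
        \qquad K=-\rho^{-1}(\log\rho)_{z\bar z}.
\end{equation}
The quartic differential $Q=\ip{F_{zz}}{F_{zz}}\,dz^4$ is holomorphic. At each
point there are orthonormal frames in which the second fundamental form
satisfies $\mathrm{II}_{11}=-\mathrm{II}_{22}=ae_3$ and $\mathrm{II}_{12}=be_4$
with $a\geq b\geq0$. Then $\lambda_1=2a^2$, $\lambda_2=2b^2$, $K=1-a^2-b^2$
and $|Q|=\rho^2(a^2-b^2)$. Therefore
\begin{equation}\label{eq:Lu}
        S+\lambda_2=3(1-K)-\frac{|Q|}{\rho^2}.
\end{equation}

The case of constant curvature is known.

\begin{theorem}[Bryant \cite{Br}]\label{thm:Bryant}
A minimal surface in $\Sph^N$ of constant Gauss curvature is flat or is an open
part of one of Calabi's spheres.
\end{theorem}

\emph{From here until the proof of Theorem~\ref{thm:main}, we assume that
$S+\lambda_2\equiv c$ and that $K$ is not constant.} By \eqref{eq:Lu},
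$Q\not\equiv0$, so $M$ has positive genus and $X$ is the plane or the disc.
Moreover $c>2$, since otherwise $K=1-S/2\geq0$ and the Gauss--Bonnet theorem
gives $K\equiv0$.

By \eqref{eq:Lu}, $|Q|$ is smooth and $\Gamma$-invariant. Smoothness forces
the zeros of $Q$ to have even order. Hence $Q=3q^2$ for a holomorphic quadratic
differential $q$ on $X$, and each element of $\Gamma$ multiplies $q$ by a
unimodular constant. The singular flat metric $|q|$ descends to $M$ and is
complete. In genus one $q$ is constant, and in higher genus it has zeros.
Equation \eqref{eq:Lu} becomes
\begin{equation}\label{eq:K}
        K=\kappa-\frac{|q|^2}{\rho^2},\qquad \kappa:=1-\frac c3<\frac13 .
\end{equation}

Let $Y=X\times\overline X$. We use holomorphic coordinates $(z,w)$ on $Y$,
where $w$ is the conjugate of a complex coordinate on the second factor, and we
write $\tilde f(w)=\overline{f(\bar w)}$. We identify $X$ with the diagonal
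$\{w=\bar z\}$. Real-analytic objects on $X$ extend holomorphically to a
neighborhood of the diagonal.

\begin{lemma}\label{lem:continuation}
The matrix $\Pi=FF^T$ and the form $\rho\,dz\,dw$ extend meromorphically to
$Y$.
\end{lemma}

\begin{proof}
Since $2\rho=\tr(\Pi_z\Pi_w)$, it suffices to extend $\Phi=I-2\Pi$. This is a
harmonic map into $O(N+1)$. Put $B=\frac12\Phi^{-1}d\Phi$. By \cite{Uh}, for
$\tau\in\C^*$ the system
\[
        E^{-1}dE=(1-\tau^{-1})B_z\,dz+(1-\tau)B_{w}\,dw,\qquad E(p_0)=I,
\]
is integrable. Its solution equals $I$ at $\tau=1$ and $\Phi(p_0)^{-1}\Phi$ at
$\tau=-1$. We regard $E$ as a loop on $|\tau|=1$ in the Wiener algebra.

Let $\Lambda_+$ (resp.\ $\Lambda_-$) be the group of loops which equal $I$ at
$\tau=1$ and extend holomorphically and invertibly to $|\tau|<1$ (resp.\
$1<|\tau|\leq\infty$). Near the diagonal, the system shows that the coset
$E(z,w)\Lambda_+$ depends only on $z$ and that $E(z,w)\Lambda_-$ depends only
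on $w$. We obtain cosets $\mathcal E_+(z)$ and $\mathcal E_-(w)$ for all
$z\in X$ and $w\in\overline X$. Freezing the other variable gives local
holomorphic representatives $E_+(z)$ and $E_-(w)$.

By Liouville's theorem, $\mathcal E_+(z)$ and $\mathcal E_-(w)$ have at most one
common point. They have one exactly when $G=E_-(w)^{-1}E_+(z)$ has a canonical
factorization $G=G_-G_+^{-1}$, and the common point is then
$E_+(z)G_+G_+(1)^{-1}$. Such a factorization exists if and only if the Toeplitz
operator $T_G$ is invertible, and then one can take $G_+=T_G^{-1}I$; see
\cite{CG}.

The operator $T_G$ is Fredholm and holomorphic in $(z,w)$. By the analytic
Fredholm theorem, on each connected coordinate neighborhood it is either
nowhere invertible or has a meromorphic inverse. It is invertible near the
diagonal and $Y$ is connected, so the second alternative holds everywhere. The
common point is therefore a meromorphic extension of $E$ to $Y$. Now put
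$\tau=-1$.
\end{proof}

The extended form $\rho\,dz\,dw$ is invariant under the diagonal action of
$\Gamma$, and exchanging the two factors takes it to its conjugate. With
$u=\log\rho$, equation \eqref{eq:K} extends to
\begin{equation}\label{eq:SG}
        u_{zw}=-\kappa\rho+\frac{q(z)\tilde q(w)}{\rho}.
\end{equation}
In a coordinate $z$ with $q=1$, this gives
\begin{equation}\label{eq:conserved}
        \bigl(u_{zz}+\tfrac12u_z^2\bigr)_w=-2\kappa\rho_z,\qquad
        \bigl(u_{zz}-\tfrac12u_z^2\bigr)_w=2\tilde q\,(1/\rho)_z,
\end{equation}
and the same holds with the two variables exchanged.

The divisor of $\rho$ misses the diagonal. Hence it contains no curve
$\{z\}\times\overline X$ or $X\times\{w\}$. Near a generic point, each
component can thus be written as $\{z=w\}$ in suitable coordinates. If $\rho$
has order $j$ along it, then $u_{zw}-j(z-w)^{-2}$ is holomorphic. By
\eqref{eq:SG}, \emph{all zeros and poles of $\rho$ are double}, and at a pole
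\begin{equation}\label{eq:leading}
        \kappa\neq0,\qquad \rho\sim\frac{L}{(z-w)^2},\qquad L:=\frac2\kappa .
\end{equation}

\section{The local expansion at a pole}

The quantization of $c$ comes from the following computation.

\begin{lemma}\label{lem:pole}
Suppose that $\rho$ has a pole along an irreducible curve $\Sigma\subset Y$.
Then $L=\ell(\ell+1)$ for an integer $\ell$ with $3\leq\ell\leq N/2$. Near a
generic point of $\Sigma$ there are coordinates in which $\Sigma=\{z=w\}$, both
$q$ and $\tilde q$ are constant, and $\rho(z,w)=\rho(w,z)$.
\end{lemma}

\begin{proof}
Choose $z$ with $q=1$, and then $w$ with $\Sigma=\{z=w\}$. Put $t=z-w$ and
$s=z+w$, so that $\partial_z\partial_w=\partial_s^2-\partial_t^2$. Write
$\rho=Lt^{-2}e^\phi$ with $\phi=\sum_{j\geq1}\phi_j(s)t^j$. Then \eqref{eq:SG}
reads
\begin{equation}\label{eq:phi}
        \phi_{tt}-\frac2{t^2}(e^\phi-1)
        =\phi_{ss}-\frac{t^2}{L}\,\tilde q\Bigl(\frac{s-t}2\Bigr)e^{-\phi}.
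\end{equation}
The coefficient of $t^{j-2}$ expresses $(j-2)(j+1)\phi_j$ through earlier
coefficients. We find $\phi_1=\phi_3=0$ and $36L\phi_5=\tilde q\,'(s/2)$. Thus
\[
        \rho=\frac L{t^2}+\sum_{i\geq0}\rho_i(s)t^i,\qquad
        \rho_1=0,\qquad \rho_3=\frac1{36}\tilde q\,'(s/2).
\]

For a generic vector $e$ we have $F=\pm\Pi e/\sqrt{\ip{\Pi e}e}$. So $F$
continues, up to sign, to the complement of a divisor, and near a generic point
of $\Sigma$,
\[
        F=t^{-\ell}\sum_{j\geq0}A_j(s)t^j,\qquad 2\ell\in\mathbb Z,
        \qquad A:=A_0\neq0 .
\]
The equation $F_{tt}=F_{ss}+\rho F$ gives $\ell(\ell+1)=L$ and
\begin{equation}\label{eq:recursion}
        j(j-2\ell-1)A_j=A_{j-2}''+\sum_{i\geq0}\rho_iA_{j-2-i}.
\end{equation}
Since $\ip FF=1$, we have $\ell\geq0$. Hence $\kappa>0$, and $\kappa<1/3$ gives
$\ell>2$.

For $j\leq2\ell$, the recursion expresses $A_j$ as a scalar differential
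operator applied to $A$. Up to lower derivatives of $A$,
\[
        A_j=\alpha_jA^{(j)}\quad(j\text{ even}),\qquad
        A_j=\beta_j\rho_3A^{(j-5)}\quad(j\geq5\text{ odd}),
\]
while $A_1=A_3=0$. Here $\alpha_0=1$, $\beta_3=0$ and
\[
        \alpha_j=\frac{\alpha_{j-2}}{j(j-2\ell-1)},\qquad
        \beta_j=\frac{\beta_{j-2}+\alpha_{j-5}}{j(j-2\ell-1)}.
\]
The denominators are negative. So $\alpha_j$ has sign $(-1)^{j/2}$, and by
induction $\beta_{j-2}+\alpha_{j-5}$ is nonzero with the sign of
$\alpha_{j-5}$.

Let $m\leq\infty$ be the least index with
$\ip{A^{(m)}}{A^{(m)}}\not\equiv0$. By differentiation,
\begin{equation}\label{eq:gram}
        \ip{A^{(a)}}{A^{(b)}}=
        \begin{cases}
        0,&a+b<2m,\\
        (-1)^{m-a}\ip{A^{(m)}}{A^{(m)}},&a+b=2m.
        \end{cases}
\end{equation}
Consider the coefficient of $t^j$, for $j\leq2\ell$, in
$t^{2\ell}\ip FF=t^{2\ell}$. It vanishes if $j<2m$. If $j=2m$, it equals
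\[
        (-1)^m\ip{A^{(m)}}{A^{(m)}}\sum_{i=0}^m\alpha_{2i}\alpha_{2m-2i},
\]
which is nonzero because all terms of the sum have the same sign. It follows
that $\ell=m$, so $\ell$ is an integer. By \eqref{eq:gram}, the vectors
$A,A',\ldots,A^{(2\ell)}$ have a nonsingular Gram matrix at a generic point.
They are therefore linearly independent, and $N\geq2\ell$.

For $j=2\ell+1$ the left side of \eqref{eq:recursion} vanishes. This yields a
linear relation among $A,\ldots,A^{(2\ell-4)}$ with top coefficient
$(\beta_{2\ell-1}+\alpha_{2\ell-4})\rho_3$. By independence, $\rho_3=0$, so
$\tilde q$ is constant. Equation \eqref{eq:phi} is now even in $t$, and
induction gives $\phi_j=0$ for all odd $j$.
\end{proof}

\section{Existence of poles}

We first exclude the value $c=3$, for which \eqref{eq:leading} allows no pole.

\begin{lemma}\label{lem:kappa}
We have $\kappa\neq0$.
\end{lemma}

\begin{proof}
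Suppose $\kappa=0$. Then $K\leq0$ and $K\not\equiv0$, so $M$ has genus at
least two and $X$ is the unit disc. Call a meromorphic function on $X$
\emph{small} if its Nevanlinna characteristic is $O(\log\log\frac1{1-r})$ as
$r\to1$; see \cite{Ha}. The small functions form a field, and a meromorphic
function algebraic over this field is small. A holomorphic function of
polynomial growth in the $g$-distance is small.

A nonzero $\Gamma$-invariant measure gives $\{|z|<r\}$ a mass at least
$\mathrm{const}/(1-r)$ for $r$ near $1$. Hence the formulas of Jensen and
Ahlfors--Shimizu imply:
\begin{enumerate}
\item[(a)] a small function which vanishes on a $\Gamma$-orbit is zero;
\item[(b)] a nonconstant meromorphic function which pulls the round metric back
to a $\Gamma$-invariant form is not small.
\end{enumerate}

\emph{Step 1.} By \eqref{eq:K}, the metric $-Kg$ has curvature $1$ away from
the zeros of $q$. Locally, therefore,
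$|q|^2/\rho=2|\nu'|^2/(1+|\nu|^2)^2$ with $\nu$ holomorphic, and
\[
        \rho(z,w)=\sum_{j=0}^2\omega_j(z)\tilde\omega_j(w),\qquad
        \omega_j=\binom2j^{1/2}\frac{q\,\nu^j}{\sqrt2\,\nu'} .
\]
The $\tilde\omega_j$ are linearly independent, so each $1$-form $\omega_j$ is a
linear combination of three of the forms $\rho(\cdot,w)\,dz$. Thus $\omega_j$
and $\nu$ extend meromorphically to $X$. As $\sum|\omega_j|^2=\rho$, the
$\omega_j$ are holomorphic and bounded with respect to $g$. By (b), $\nu$ is
not small. Hence \emph{the $\omega_j$ are linearly independent over the small
functions.}

\emph{Step 2.} Fix a zero $p$ of $q$. Choose constants $e_j$ such that
$\omega=\sum e_j\omega_j$ has no zero on the countable set $\Gamma p$. The
function $\zeta=\int_p\omega$ has linear growth. Take $w=\bar\zeta$ as the
coordinate near $p$ on the second factor, so that
$\sum\bar e_j\tilde\omega_j=1$.

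Put $a_n=\ip{\partial_w^nF}F$ and $b_n=\ip{\partial_w^nF}{F_z}$. Then $a_0=1$,
$a_1=a_2=a_3=0$ and $a_4=\tilde Q$. From \eqref{eq:F} we get $b_0=0$,
$b_n=\partial_wb_{n-1}+\rho a_{n-1}$ and
$\partial_za_n=b_n-\ip{\partial_w^{n-1}(\rho F)}F$. Consequently
\begin{equation}\label{eq:an}
        \partial_za_n=\sum_{r=1}^{n-1}\Bigl[\partial_w^r(\rho\,a_{n-1-r})
        -\binom{n-1}r(\partial_w^r\rho)\,a_{n-1-r}\Bigr].
\end{equation}

Let $\mathcal P$ be the polynomial ring in variables $a_{n,i}$, where $n\geq4$
and $i\geq0$. Let $\ev$ be the homomorphism sending $a_{n,i}$ to the germ
$\partial_w^ia_n(\cdot,0)$ at $p$. Replace $\rho$ by $\tilde\omega_j(w)$ on the
right of \eqref{eq:an} and take $w$-derivatives at $0$. This defines
derivations $\delta_j$ of $\mathcal P$ which lower the index $n$ and satisfy
\[
        d\,\ev(P)=\sum_j\ev(\delta_jP)\,\omega_j\qquad(P\in\mathcal P).
\]
By induction on $n$, each $\ev(a_{n,i})$ extends to a holomorphic function on
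$X$ of polynomial growth. By Step 1, $\ker\ev$ is therefore invariant under
each $\delta_j$. So it is invariant under $\delta=\sum\bar e_j\delta_j$, which
is the derivation obtained by putting $\rho=1$ in \eqref{eq:an}.

The flow of $\delta$ starting at $p$ is given by the polynomials
$\hat a_n(s,w)$ in $s$ determined by
\[
        \partial_s\hat a_n=\sum_{r=1}^{n-1}\partial_w^r\hat a_{n-1-r},
        \qquad \hat a_n(0,w)=a_n(p,w).
\]
By invariance, every element of $\ker\ev$ vanishes on the jets of the
$\hat a_n(s,\cdot)$ at $w=0$, for all $s$. Induction shows that
$\deg_s\hat a_n\leq(n-4)/2$ for $n\geq4$, and that the coefficient of $s^j$ in
$\hat a_{2j+4}$ is $\tilde Q^{(j)}/j!$.

\emph{Step 3.} For $i,j\geq0$,
\[
        G_{ij}:=\ip{\partial_w^{2i+2}F}{\partial_w^{2j+2}F}
        =\sum_{r=0}^{2i+2}(-1)^r\binom{2i+2}r\partial_w^{2i+2-r}a_{2j+2+r}.
\]
The minors of order $N+2$ of this matrix vanish, so they define elements of
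$\ker\ev$. Substituting $\hat a_n$ for $a_n$ at $w=0$ turns $G_{ij}$ into
\[
        \frac{\tilde Q^{(i+j)}(0)}{(i+j)!}\,s^{i+j}
        +\text{lower powers of }s .
\]
Taking top coefficients in the minors, we see that the Hankel matrix of the
Taylor coefficients of $\tilde Q$ has rank at most $N+1$. By Kronecker's
theorem, $\tilde Q$ is a rational function of $w$. Hence $Q/\omega^4$ is a
rational function of $\zeta$, and so it is small. It vanishes on $\Gamma p$,
which contradicts (a).
\end{proof}

\begin{lemma}\label{lem:bound}
Let $\rho$ be a holomorphic solution of \eqref{eq:SG} near the closed bidisc
$|z|,|w|\leq r$, and let $|q\tilde q|\leq B$ there. Then $|\rho(0,0)|$ is
bounded in terms of $r$, $B$ and $\kappa$.
\end{lemma}

\begin{proof}
Put $d=r-\max(|z|,|w|)$ and take a point where $d^2|\rho|$ is maximal. Let $m$
be the value of $|\rho|$ there. On the bidisc of radius $d/2$ about this point,
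$|\rho|\leq4m$. Cauchy's estimates and the equation
$\rho\rho_{zw}-\rho_z\rho_w=-\kappa\rho^3+q\tilde q\rho$ give
$|\kappa|m^3\leq80m^2/d^2+Bm$. Hence
$|\kappa|(md^2)^2\leq80md^2+Br^4$, which bounds $md^2$.
\end{proof}

\begin{lemma}\label{lem:exists}
The form $\rho\,dz\,dw$ has a pole in $Y$.
\end{lemma}

\begin{proof}
Suppose not. Choose $p\in X$ with $q(p)\neq0$, and a small disc
$D\subset\overline X$ about $p$, with a coordinate in which $\tilde q=1$ and on
which $\rho(p,\cdot)\neq0$. Put $v=u_{ww}+\frac12u_w^2$. By
\eqref{eq:conserved},
\begin{equation}\label{eq:v}
        v_z=-2\kappa\rho_w ,
\end{equation}
so $v$ is holomorphic on $X\times D$. Since the zeros of $\rho$ are double,
$\rho=\sigma^2$ on $X\times D$ with $\sigma$ holomorphic, and
\begin{equation}\label{eq:sigma}
        v\sigma=2\sigma_{ww},\qquad
        2(\sigma\sigma_{zw}-\sigma_z\sigma_w)=-\kappa\sigma^4+q .
\end{equation}

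Take any sequence $\gamma_j\in\Gamma$ and pull $\rho$ back by $\gamma_j$ in the
first variable only. The resulting $\rho_j=\sigma_j^2$ solve \eqref{eq:SG} with
$q$ multiplied by unimodular constants. By Lemma~\ref{lem:bound}, a subsequence
of the $\sigma_j$ converges locally uniformly. The limit $\sigma_\infty$ is not
identically zero, by the second equation in \eqref{eq:sigma}. The first
equation then shows that the holomorphic functions $v(\gamma_jz,w)$ converge
where $\sigma_\infty\neq0$. By the maximum principle they converge locally
uniformly on all of $X\times D$, to a limit $v_\infty$.

Fix a smaller disc $D'\Subset D$ and put $f(z)=\int_{D'}|v(z,\cdot)|^2$. As
$\Gamma$ is cocompact, the preceding compactness shows that $f$ is bounded. It
also lets us choose the $\gamma_j$ so that
$f_\infty=\int_{D'}|v_\infty|^2$ attains the value $\sup f$, which is its
maximum. Since
$(f_\infty)_{z\bar z}=\int_{D'}|\partial_zv_\infty|^2\geq0$, the function
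$f_\infty$ is constant and $\partial_zv_\infty=0$.

By \eqref{eq:v}, $\sigma_\infty$ is independent of $w$, and so $v_\infty=0$.
Thus $\sup f=0$ and $v\equiv0$. Using \eqref{eq:v} again, $\rho_w=0$. Hence $K$
vanishes near $p$, and everywhere by analyticity. This contradicts our standing
assumption.
\end{proof}

\section{Proof of the main theorem}

We first extend the local symmetry of Lemma~\ref{lem:pole} to all of $Y$.

\begin{lemma}\label{lem:graph}
Each irreducible pole curve of $\rho$ is the graph of an anticonformal isometry
$h$ of $(X,|q|)$ without fixed points. The holomorphic involution
$R_h(p,p')=(h^{-1}p',hp)$ of $Y$ preserves $\rho\,dz\,dw$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pole}, the curve is locally the graph $w=h(z)$ of a germ
which multiplies the metric $|q|$ by a constant. Moreover,
\begin{equation}\label{eq:ode}
        \rho\bigl(z,h(z_1)\bigr)h'(z_1)=\rho\bigl(z_1,h(z)\bigr)h'(z)
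\end{equation}
for all $z_1$ in a small disc. These properties persist when $h$ is continued
in $z$.

Suppose that $h$ has been continued along a path, except at its endpoint $z_*$.
Since $|q|$ is complete, $h(z)$ has a limit $w_*$ there. For generic $z_1$,
both $\rho(z_*,h(z_1))$ and $\rho(z_1,w_*)$ are finite and nonzero. Then
\eqref{eq:ode} is a regular differential equation near $(z_*,w_*)$, so $h$
extends across $z_*$ with nonzero derivative. Thus $h$ extends to $X$. The same
applies to $h^{-1}$, so $h$ is a diffeomorphism.

The symmetry holds on $Y$ by analytic continuation. The graph misses the
diagonal, so $h$ has no fixed point. Finally, $h$ is an isometry, since
otherwise $h$ or $h^{-1}$ would be a contraction of a complete metric space.
\end{proof}

The next two lemmas treat higher genus and genus one.

\begin{lemma}\label{lem:genus}
The surface $M$ has genus one.
\end{lemma}

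\begin{proof}
Suppose that the genus is at least two. Then $X$ is the disc and $q$ has zeros.

\emph{Step 1: a period in one variable.} Take $h$ from
Lemmas~\ref{lem:exists} and~\ref{lem:graph}. The isometries of $(X,|q|)$ are
hyperbolic isometries preserving the zero set of $q$. They form a discrete
group, in which $\Gamma$ has finite index. So $h^{2j}\in\Gamma$ for some
$j\geq1$. Having no fixed point, $h$ has infinite order.

Exchanging the factors of $Y$ shows that the graph of $h^{-1}$ is also a pole
curve. Hence $\rho\,dz\,dw$ is invariant under
$R_{h^{-1}}R_h=h^2\times h^{-2}$, as well as under $h^{2j}\times h^{2j}$. It is
therefore invariant under $\eta\times\mathrm{id}$, where
$\eta=h^{4j}\in\Gamma\setminus\{\mathrm{id}\}$. By \eqref{eq:SG}, $\eta^*q=q$.

\emph{Step 2: the monodromy along $\eta$ is trivial.} For $\mu\in\C^*$,
equation \eqref{eq:SG} is the compatibility condition of
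\begin{equation}\label{eq:lax}
        \psi_z=\mu\begin{pmatrix}0&\rho\\ q/\rho&0\end{pmatrix}\psi,
        \qquad \psi_w=(V_0+\mu^{-1}V_1)\psi ,
\end{equation}
where
\[
        V_0=\frac12\begin{pmatrix}u_w&0\\0&-u_w\end{pmatrix},\qquad
        V_1=-\frac12\begin{pmatrix}0&\tilde q\\ \kappa&0\end{pmatrix}.
\]
Let $w_0$ be a zero of $\tilde q$. Choose $z_1$ with $q(z_1)\neq0$ and
$\rho(z_1,w_0)\neq0,\infty$. Join $z_1$ to $\eta z_1$ by a path avoiding the
zeros and poles of $\rho(\cdot,w_0)$. For $w$ near $w_0$, let $T(w,\mu)$ be the
transfer matrix of the $z$-equation along this path. It is entire in $\mu$,
with $T(w,0)=I$ and $\det T=1$. By Step 1,
$T_w=[V_0+\mu^{-1}V_1,T]$, with the $V_i$ evaluated at $(z_1,w)$.

Suppose $T=I+\mu^iT_i+\mu^{i+1}T_{i+1}+\cdots$ with $T_i\not\equiv0$. Then
\[
        \tr T_i=0,\qquad [V_1,T_i]=0,\qquad
        \partial_wT_i=[V_0,T_i]+[V_1,T_{i+1}].
\]
Since $\kappa\neq0$, the first two equations give $T_i=fV_1$ with $f$
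holomorphic. The third shows that $\tr T_i^2=\frac12\kappa f^2\tilde q$ is
constant. It vanishes at $w_0$, so $f\equiv0$, a contradiction. Thus
$T\equiv I$.

For generic $w$ the transfer matrix does not depend on the path. Indeed, near a
generic point of the divisor take a coordinate with $q=1$. At a zero of $\rho$
the function $y=\rho^{1/2}\psi_2$, and at a pole the function
$y=\rho^{-1/2}\psi_1$, satisfies
\[
        y_{zz}=\bigl(\mu^2\pm\tfrac12u_{zz}+\tfrac14u_z^2\bigr)y ,
\]
with the upper sign at a zero. By \eqref{eq:conserved} the coefficient is
holomorphic there. So $\psi$ is meromorphic in $z$ on $X$.

\emph{Step 3: the monodromy along $\eta$ is not trivial.} This is a WKB
argument; compare \cite{Si}. Join $z_1$ to $\eta z_1$ by a geodesic of $|q|$.
It consists of finitely many straight segments, meeting at zeros of $q$ with
angles at least $\pi$ on both sides \cite{St}. Fix a generic $w$ near $w_0$
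such that $\rho(\cdot,w)$ has no zero or pole on the geodesic. Let
$\mu\to\infty$ along a ray chosen so that
$\operatorname{Re}(\mu\sqrt q)\neq0$ on the direction of every segment.

On each segment take the coordinate $\xi$ with $q=d\xi^2$ for which
$\operatorname{Re}(\mu\xi)$ increases. Put
\[
        y=\psi_1,\qquad \theta=\frac{y_\xi-\mu y}{y_\xi+\mu y}.
\]
In this coordinate, \eqref{eq:lax} gives
\[
        \theta_\xi=-2\mu\theta+\tfrac12u_\xi(1-\theta^2),\qquad
        |u_\xi|\leq C/d,
\]
where $d$ is the $|q|$-distance to the zeros of $q$. So, while
$|\theta|\leq1$, the derivative of $|\theta|$ with respect to arc length is at
most $-\varepsilon|\mu||\theta|+C/d$, for a fixed $\varepsilon>0$.

It follows that for large $R_0$ the condition $|\theta|\leq\frac12$ is
preserved as long as $d\geq R_0/|\mu|$. Once it holds in the first half of a
segment, Gronwall's inequality gives
\begin{equation}\label{eq:theta}
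        |\theta|\leq C'/R+o(1)\qquad(\mu\to\infty)
\end{equation}
at distance $R/|\mu|$ before the next vertex, for each fixed $R\geq R_0$. On the
last segment it gives $\theta\to0$ at the endpoint.

At a vertex write $q=z^mdz^2$ and $Z=\mu^{2/(m+2)}z$. The equation
$y_{zz}-u_zy_z=\mu^2z^my$ converges locally uniformly to $y_{ZZ}=Z^my$. The
limit equation has $m+2$ open Stokes sectors
$|\arg Z-\frac{2\pi j}{m+2}|<\frac\pi{m+2}$, each of flat angle $\pi$. In the
sector $j$, the decaying solutions are the multiples of
$y_0(e^{-2\pi ij/(m+2)}Z)$, where, in terms of the modified Bessel function,
\[
        y_0(Z)=\sqrt Z\,K_{1/(m+2)}\Bigl(\tfrac2{m+2}Z^{(m+2)/2}\Bigr).
\]
As $y_0(0)y_0'(0)\neq0$, these $m+2$ solutions are pairwise independent.

The incoming and outgoing segments lie in open sectors, by the choice of
$\arg\mu$. These sectors are different, by the angle condition. By
\eqref{eq:theta}, every nonzero limit of multiples of $y$ decays in the
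incoming sector. It is therefore dominant in the outgoing sector, and its
$\theta$ tends to $0$ along the outgoing ray. Hence $|\theta|\leq\frac12$ at
distance $R/|\mu|$ after the vertex, for a suitable fixed $R\geq R_0$ and all
large $\mu$.

By induction over the segments, a solution with $\theta=\frac12$ at $z_1$ has
$\theta\to0$ at $\eta z_1$. But $T=I$ forces $\theta=\frac12$ or $\theta=2$ at
$\eta z_1$, according to the sign of $d\xi$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:torus}
After a rotation of $X=\C$, the function $\rho$ depends only on
$x=\operatorname{Re}z$.
\end{lemma}

\begin{proof}
Now $q$ is constant. Write $z=x+iy$ and $w=x-iy$, so that $Y=\C^2$ has the
coordinates $\mathbf x=(x,y)$. By Lemma~\ref{lem:graph}, each pole curve is a
line $\ip{\mathbf x}e=a+ib$, with $e$ a real unit vector and $b\neq0$. The
function $\rho$ is invariant under the orthogonal reflection in this line.

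Taking imaginary parts, we obtain a family of real lines $\ip\cdot e=b$ in
$\R^2$ which avoid the origin. It is locally finite, because $\rho$ is
invariant under the real lattice $\Gamma$. It is preserved by $-\mathrm{id}$
and by the reflection in each of its members. The component of its complement
containing the origin is therefore convex and centrally symmetric. It has no
obtuse angle, since the reflection of one side of such an angle in the other
would cut it. So this component is a strip or a rectangle.

Suppose it is a rectangle. The reflections show that only two lines of the
family pass through a given vertex. Hence there is a point of $Y$ lying on
exactly two pole lines, and they are orthogonal. Move these to $x=0$ and $y=0$.
Then $\rho=f/(x^2y^2)$ near the origin, with $f$ holomorphic and even in each
variable. By \eqref{eq:leading}, $f(0,y)=-Ly^2/4$ and $f(x,0)=-Lx^2/4$. Thus
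\[
        f=-\tfrac L4(x^2+y^2)+O(|\mathbf x|^4).
\]
But $f$ is a square, because the zeros of $\rho$ are double, and $x^2+y^2$ is
not a square. This is a contradiction.

So the component is a strip, and all pole lines are parallel, say of the form
$x=\mathrm{const}$. If $x_0$ is not one of these constants,
Lemma~\ref{lem:bound} shows that the entire function $\rho(x_0,\cdot)$ is
bounded. Hence it is constant.
\end{proof}

We can now assemble the argument.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
If $K$ is constant, Theorem~\ref{thm:Bryant} gives (i) or (ii). In the flat
case $S=2$ and $0\leq\lambda_2\leq1$, so $2\leq c\leq3$.

Assume that $K$ is not constant. By Lemmas~\ref{lem:exists}
and~\ref{lem:pole}, $c=3-3\kappa=c_\ell$ with $3\leq\ell\leq N/2$. By
Lemmas~\ref{lem:genus} and~\ref{lem:torus}, $\chi(M)=0$ and $\rho=\rho(x)$ is a
positive, bounded, nonconstant solution of
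$\frac14(\log\rho)''=-\kappa\rho+|q|^2/\rho$. One integration gives
\[
        \rho'^2=8\kappa\rho(\rho_+-\rho)(\rho-\rho_-),\qquad 0<\rho_-<\rho_+ .
\]
Rescale $z$ so that $\rho_+=L/4$, and translate $x$. Then
$\rho=\frac L4\dn^2(x,k)$ with $k^2=1-\rho_-/\rho_+$, which is
\eqref{eq:lame-metric}.

It remains to prove the equivariance. Interior estimates for
$F_{z\bar z}=-\rho F$ bound all derivatives of $F$ on $\R^2$. Let
$a_n=\ip{\partial_{\bar z}^nF}F$, and suppose that $a_0,\ldots,a_{n-1}$ are
independent of $y$. Formula \eqref{eq:an} uses only \eqref{eq:F}, and it shows
that $\partial_ya_n$ is antiholomorphic. Being bounded, it is constant, and the
constant is zero because $a_n$ is bounded. Thus no $a_n$ depends on $y$.

By the Leibniz rule and \eqref{eq:F}, all inner products of derivatives of $F$
are determined by the $a_n$, their conjugates and $\rho$. So they too are
independent of $y$. By analyticity, $\ip{F(p)}{F(p')}$ is invariant under
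simultaneous translation in $y$. These translations therefore act on the linear
span of $F(X)$ by a one-parameter group of orthogonal maps. This proves (iii).
\end{proof}

Corollary~\ref{cor:main} follows by applying the theorem to the lifted
immersion, since Calabi's spheres attain every value $c_\ell$.

\section{Examples of nonconstant curvature}

Fix $\ell\geq3$, and put $L=\ell(\ell+1)$ and $W=L\dn^2(x,k)$. We use the
following classical facts \cite[Chapter~29]{DLMF}. There are $2\ell+1$ Lam\'e
polynomials $\psi_j$. They are real solutions of
\[
        \psi_j''+(W-E_j)\psi_j=0
\]
whose squares are polynomials of degree at most $\ell$ in $\sn^2(x,k)$.
Suitably normalized, they depend continuously on $k\in[0,1)$, as do the $E_j$.
At $k=0$ they are $1$, with $E=L$, and $\cos ax$, $\sin ax$, with $E=L-a^2$,
for $1\leq a\leq\ell$. In particular, all $E_j$ are positive for small $k$.

\begin{lemma}\label{lem:weights}
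For small $k$ there are $b_j>0$ such that the functions
$m_r=\sum_jb_jE_j^r\psi_j^2$ satisfy
\begin{equation}\label{eq:moments}
        m_0\equiv1,\qquad m_1(0)=\frac L2,\qquad
        m_2(0)=\frac{3L^2-6L+4Lk^2}8 .
\end{equation}
\end{lemma}

\begin{proof}
These are $\ell+3$ linear equations for the $b_j$, depending continuously on
$k$. At $k=0$ they have rank $\ell+3$. Indeed, the functions $\sin^2ax$ span
the polynomials in $\sin^2x$ of degree at most $\ell$ which vanish at $x=0$.
The solutions $1,\cos x,\cos2x$ give independent values of $(m_0,m_1,m_2)(0)$,
by Vandermonde's determinant. So it suffices to find a positive solution for
$k=0$.

Give $\cos ax$ and $\sin ax$ the same weight. We then need a probability
distribution with full support on $\{0,1,4,\ldots,\ell^2\}$, with mean $L/2$
and variance $L(L-6)/8$. The distribution of mean $L/2$ on two consecutive
squares has variance at most $(\ell-\frac12)^2$. The one on $\{0,\ell^2\}$ has
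variance $L\ell(\ell-1)/4$. For $\ell\geq3$,
\[
        \Bigl(\ell-\frac12\Bigr)^2<\frac{L(L-6)}8<\frac{L\ell(\ell-1)}4 .
\]
A convex combination of these two distributions and of a small multiple of one
with full support and mean $L/2$ therefore has the required variance.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:examples}}]
With the weights of Lemma~\ref{lem:weights}, define
\[
        F(x,y)=\Bigl(\sqrt{b_j}\,\psi_j(x)\,e^{i\sqrt{E_j}\,y}\Bigr)_j
        \in\C^{2\ell+1}=\R^{4\ell+2}.
\]
Then $|F|=1$, $F_{xx}+F_{yy}=-WF$ and $\ip{F_x}{F_y}=0$. It follows that
$|F_x|^2+|F_y|^2=W$.

Each $f=\psi_j^2$ satisfies $f'''+4(W-E_j)f'+2W'f=0$. Summing with the weights
$b_j$ gives $m_1'=W'/2$, so $|F_y|^2=m_1=W/2$ by \eqref{eq:moments}. Thus $F$
is an isometric minimal immersion of the metric \eqref{eq:lame-metric}, with
$\rho=W/4$.

Next, $\ip{F_{xx}-F_{yy}}{F_{xy}}=0$, and
\[
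        |F_{xx}-F_{yy}|^2=4m_2-W^2,\qquad
        |F_{xy}|^2=\tfrac14W''+\tfrac12W^2-m_2 .
\]
Hence $16Q=8m_2-3W^2-W''$. This function is real and holomorphic, so it is
constant. At $x=0$ we have $W=L$ and $W''=-2Lk^2$, and \eqref{eq:moments}
yields $16Q=-6L(1-k^2)$. Finally,
$(\log\dn)''=-\dn^2+(1-k^2)\dn^{-2}$, so
\[
        K=\frac2L-\frac{2(1-k^2)}{L\dn^4},\qquad
        \frac{|Q|}{\rho^2}=\frac{6(1-k^2)}{L\dn^4}.
\]
By \eqref{eq:Lu}, $S+\lambda_2=3-6/L=c_\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} Yu.~Berest and A.~P. Veselov, \emph{On the structure of
singularities of integrable Schr\"odinger operators}, Lett. Math. Phys.
\textbf{52} (2000), 103--111.

\bibitem{Br} R.~L. Bryant, \emph{Minimal surfaces of constant curvature in
$S^n$}, Trans. Amer. Math. Soc. \textbf{290} (1985), 259--271.

\bibitem{Ca} E.~Calabi, \emph{Minimal immersions of surfaces in Euclidean
spheres}, J. Differential Geom. \textbf{1} (1967), 111--125.

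\bibitem{CFV} O.~A. Chalykh, M.~V. Feigin and A.~P. Veselov,
\emph{Multidimensional Baker--Akhiezer functions and Huygens' principle},
Comm. Math. Phys. \textbf{206} (1999), 533--566.

\bibitem{Ch} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math.
Soc. \textbf{83} (1977), 831--879.

\bibitem{CG} K.~Clancey and I.~Gohberg, \emph{Factorization of Matrix
Functions and Singular Integral Operators}, Birkh\"auser, 1981.

\bibitem{DGLY} W.~R. Ding, J.~Q. Ge, F.~G. Li and X.~Z. Yang, \emph{Lu's
conjecture for minimal surfaces}, arXiv:2601.07194.

\bibitem{DLYZ} W.~R. Ding, F.~G. Li, X.~Z. Yang and Y.~H. Zhang, \emph{A
solution to Lu's second gap conjecture}, arXiv:2609.33552.

\bibitem{DPW} J.~Dorfmeister, F.~Pedit and H.~Wu, \emph{Weierstrass type
representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom.
\textbf{6} (1998), 633--668.

\bibitem{GLZ} J.~Q. Ge, F.~G. Li and Y.~H. Zhang, \emph{Lu's conjecture for
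minimal surfaces in codimension two}, arXiv:2607.21336.

\bibitem{Ha} W.~K. Hayman, \emph{Meromorphic Functions}, Clarendon Press,
1964.

\bibitem{LZ} F.~G. Li and Y.~H. Zhao, \emph{Flat minimal tori and Lu's
second-gap conjecture}, arXiv:2606.30432.

\bibitem{Lu} Z.~Lu, \emph{Normal scalar curvature conjecture and its
applications}, J. Funct. Anal. \textbf{261} (2011), 1284--1308.

\bibitem{DLMF} F.~W.~J. Olver et al. (eds.), \emph{NIST Handbook of
Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PT} C.-K. Peng and C.-L. Terng, \emph{Minimal hypersurfaces of
spheres with constant scalar curvature}, Ann. of Math. Stud. \textbf{103}
(1983), 177--198.

\bibitem{Pe} A.~V. Penskoi, \emph{Generalized Lawson tori and Klein bottles},
arXiv:1308.1628.

\bibitem{Si} Y.~Sibuya, \emph{Global Theory of a Second Order Linear Ordinary
Differential Equation with a Polynomial Coefficient}, North-Holland, 1975.

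\bibitem{St} K.~Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\bibitem{Uh} K.~Uhlenbeck, \emph{Harmonic maps into Lie groups (classical
solutions of the chiral model)}, J. Differential Geom. \textbf{30} (1989),
1--50.

\bibitem{WTC} J.~Weiss, M.~Tabor and G.~Carnevale, \emph{The Painlev\'e
property for partial differential equations}, J. Math. Phys. \textbf{24}
(1983), 522--526.

\end{thebibliography}

\end{document}
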